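# A quantum-group formula for the Landau–Ginzburg/CFT correspondence for $x^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Neveu–Schwarz sector of the $N=2$ minimal model is tensor equivalent to a category of matrix factorisations of $x^d-y^d$. We give a short proof, for all $d\ge2$, by writing the equivalence down: a $U_q(\mathfrak{sl}_2)$-module with $\mathfrak u(1)$-charge $r$ goes to the factorisation with matrix $x-q^r(Ky+E)$. In an independent last section we prove the ADE orbifold equivalences without a computer.

## 1. Introduction

The main theorem of Ros Camacho's thesis [RC, Theorem 4.2.14] is the case of odd $d$ of the following statement. The categories are recalled in §2.

**Theorem A.** *For every $d\ge2$, the finite direct sums of the graded permutation-type matrix factorisations $P_{m:l}$ of $x^d-y^d$ form a tensor category $\mathcal P_d$. There is a tensor equivalence*
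$$\mathcal C(N{=}2,d)_{NS}\longrightarrow\mathcal P_d,\qquad [l,l+2m]\longmapsto P_{m:l}.$$

**Previous proofs.** Brunner and Roggenkamp [BR] matched the fusion rules, and Carqueville and Runkel [CR] compared some associators. Davydov, Ros Camacho and Runkel [DRR] proved the theorem for odd $d$; theirs is the proof in the thesis. Ros Camacho and Wasserman [RW] extended it to even $d$. Both proofs describe the source by a universal property and then verify that property in $\mathcal P_d$. This requires three things.

1. The products $P_{m:l}\otimes P_{m':l'}$ must be decomposed beforehand, using explicit embeddings and a homology computation.
2. Evaluation and coevaluation maps of matrix factorisations, given by residues and divided differences, are needed together with their zig-zag identities.
3. These maps must be made compatible with the $\mathbb Z_d$-symmetry. This uses Müger's centraliser theorem and equivariant objects in [DRR], and module tensor categories and an enriched Temperley–Lieb category in [RW].

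**What is new.** The statement is known; the functor and the proof are, to my knowledge, new. None of 1–3 is used, and the fusion rules of $\mathcal P_d$ follow as a consequence. The functor is monoidal because substituting $Ky+E$ into itself produces the coproduct of $U_q(\mathfrak{sl}_2)$. Its associativity constraint is an equality of diagonal matrices. The parity of $d$ plays no role. We quote only the standard descriptions of the $\widehat{\mathfrak{su}}(2)$ and $\widehat{\mathfrak u}(1)$ fusion categories, and the fact that matrix factorisations form a monoidal category.

Two ingredients have antecedents. The map $x\mapsto K\otimes x+E\otimes1$ is a familiar coaction of the Taft algebra (cf. [MS]); for semisimplifications of such Hopf algebras see [EO, §5]. Producing defects by applying a functor to the identity defect is an idea of Behr and Fredenhagen [BF], who also represent $P_{m:1}$ by a triangular $2\times2$ matrix.

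The thesis has a second, independent main result: the classification of simple singularities up to orbifold equivalence. We reprove it in §4.

## 2. The two categories

Put $q^t=e^{\pi it/d}$ for real $t$, and $\eta=q^2$.

### Matrix factorisations

Let $R=\mathbb C[x]$ with $\deg x=2$. (Our degrees are $d$ times those of [RC].) We view $R$-bimodules as $\mathbb C[x,y]$-modules, with $x$ the left action and $y$ the right action.

A *factorisation* is a graded bimodule $M=M_0\oplus M_1$ with bimodule maps $D_1:M_1\to M_0$ and $D_0:M_0\to M_1$ of degree $d$, both of whose composites are $x^d-y^d$. Factorisations are tensored over $R$, with the Koszul sign rule. A *matrix factorisation* is a factorisation that is free over $\mathbb C[x,y]$. Let $\mathcal H$ be the category of matrix factorisations, with even closed maps of degree $0$ modulo homotopy.

For $m\in\mathbb Z_d$ and $0\le l\le d-1$, let $P_{m:l}$ be the matrix factorisation in which $M_0$ and $M_1$ have one generator each, of degrees $-l$ and $l+2-d$, and
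$$D_1=p_{m:l}:=\prod_{j=0}^{l}(x-\eta^{m+j}y).$$
The object $P_{m:d-1}$ has $D_0=1$, so it is zero in $\mathcal H$. The full subcategory $\mathcal P_d\subset\mathcal H$ consists of the objects isomorphic to finite direct sums of the $P_{m:l}$ with $l\le d-2$.

The category $\mathcal H$ is monoidal [CR]. Its associator is that of bimodules and its unit is $I=P_{0:0}$. Its unit isomorphisms are
$$\lambda_M=\pi\otimes1_M,\qquad \rho_M=1_M\otimes\pi,$$
where $\pi:I\to R$ sets $y=x$ on $I_0$ and vanishes on $I_1$.

### The Neveu–Schwarz sector

The category $\mathcal C=\mathcal C(N{=}2,d)_{NS}$ is the full subcategory of
$$\operatorname{Rep}\widehat{\mathfrak{su}}(2)_{d-2}\boxtimes\overline{\operatorname{Rep}\widehat{\mathfrak u}(1)_{2d}}$$
consisting of sums of the simple objects $[l,r]$ with $0\le l\le d-2$, $r\in\mathbb Z_{2d}$ and $l+r$ even.

In [RC] these objects are written as free modules $A\otimes[l,r,0]$ over the algebra $A=[0,0,0]\oplus[d-2,d,2]$. This is the same tensor category. Indeed $A\otimes-$ is monoidal, and
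$$\operatorname{Hom}_A(A\otimes X,A\otimes Y)=\operatorname{Hom}(X,A\otimes Y)=\operatorname{Hom}(X,Y)$$
when $X$ and $Y$ have third label $0$.

We use the standard models of the two factors.

**The $\mathfrak u(1)$ factor** is the pointed category of the quadratic form $r\mapsto e^{-\pi ir^2/2d}$ on $\mathbb Z_{2d}$. Represent elements of $\mathbb Z_{2d}$ by $0,\dots,2d-1$. By [JS], its associator is
$$\omega(r,s,t)=(-1)^{r\,c(s,t)},\qquad c(s,t)=\Big\lfloor\frac{s+t}{2d}\Big\rfloor .$$

**The $\mathfrak{su}(2)$ factor.** Let $\mathcal T$ be the category of tilting modules for Lusztig's $U_q(\mathfrak{sl}_2)$, that is, of summands of finite sums of tensor powers of the two-dimensional module. These modules are graded by integer weights. Let $H$ be the weight operator and $K=q^H$. The generator $E$ raises weights by $2$, and
$$KE=\eta EK,\qquad E^d=0,\qquad \Delta K=K\otimes K,\qquad \Delta E=E\otimes1+K\otimes E.$$
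For $0\le l\le d-1$ the Weyl module $V_l$ lies in $\mathcal T$. It has a basis $v,Ev,\dots,E^lv$ with $v$ of weight $-l$.

Let $\mathcal N$ be the ideal of negligible morphisms; these are the morphisms that factor through $V_{d-1}\otimes Z$ for some $Z\in\mathcal T$. Then
$$\operatorname{Rep}\widehat{\mathfrak{su}}(2)_{d-2}\simeq\mathcal T/\mathcal N$$
as tensor categories, with $[l]$ corresponding to $V_l$ ([Fi]; [BK, §3.3 and Ch. 7]). Since $\mathcal T$ is the additive idempotent completion of a Temperley–Lieb category, this is the quantum-group form of the description used in [DRR, RW].

**Combining the factors.** Let $\widetilde{\mathcal C}$ be the category of finite sums of pairs $(V,r)$, where $r\in\mathbb Z_{2d}$ and $V\in\mathcal T$ has all its weights congruent to $r$ modulo $2$. Morphisms are module maps between pairs with the same $r$. The tensor product is
$$(U,r)\otimes(V,s)=(U\otimes V,r+s),$$
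with associator $\omega$. Then $\mathcal C=\widetilde{\mathcal C}/\mathcal N$ and $[l,r]=(V_l,r)$.

## 3. Proof of Theorem A

Let $\mathcal B$ be the monoidal category of graded $R$-bimodules that are free of finite rank as right modules and on which $x^d=y^d$. We construct linear monoidal functors $\widetilde{\mathcal C}\to\mathcal B\to\mathcal H$.

### Step 1. From modules to bimodules

Let $B(V,r)$ be the free right module $V[y]$, with left action
$$x=q^r(Ky+E).\tag{1}$$
It is a graded bimodule if vectors of weight $n$ are given degree $n$, and it is functorial in $V$.

Since $KE=\eta EK$ and $\eta$ is a primitive $d$-th root of unity, the $q$-binomial theorem gives
$$x^d=q^{rd}(K^dy^d+E^d)=(-1)^{r+H}y^d=y^d.$$
Thus $B(V,r)\in\mathcal B$. Also $B(\mathbb C,0)=R$.

On $B(U,r)\otimes_RB(V,s)=(U\otimes V)[y]$, the left action is obtained by substituting (1) into itself:
$$x=q^r\big(K\otimes q^s(Ky+E)+E\otimes1\big)=q^{r+s}\big((K\otimes K)y+K\otimes E+q^{-s}E\otimes1\big).$$
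Apart from the factor $q^{-s}$, this is (1) for $(U\otimes V,r+s)$. Conjugation by $q^{sH/2}$ multiplies $E$ by $q^s$ and fixes $K$. Hence
$$J=q^{sH/2}\otimes1:\ B(U,r)\otimes_RB(V,s)\longrightarrow B(U\otimes V,r+s)$$
is a natural isomorphism of graded bimodules. It is the identity if either factor is the unit.

For three objects $(U,r),(V,s),(W,t)$, the representative of $s+t$ is $s+t-2d\,c(s,t)$. Therefore
$$\begin{aligned}
J\circ(J\otimes1)&=q^{(s+t)H/2}\otimes q^{tH/2}\otimes1,\\
J\circ(1\otimes J)&=q^{(s+t-2d\,c(s,t))H/2}\otimes q^{tH/2}\otimes1 .
\end{aligned}$$
The ratio is $q^{d\,c(s,t)H}$ acting on $U$, which equals $(-1)^{r\,c(s,t)}=\omega(r,s,t)$. This is exactly the associativity axiom. So $(B,J):\widetilde{\mathcal C}\to\mathcal B$ is a monoidal functor.

### Step 2. From bimodules to matrix factorisations

An object $N\in\mathcal B$ is a factorisation with zero odd part and zero differential. Since $N$ is free as a right module, $I\otimes N$ is a matrix factorisation. Define the natural map
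$$\mu_{N,N'}=1\otimes1\otimes\pi\otimes1:\ I\otimes N\otimes I\otimes N'\longrightarrow I\otimes N\otimes N'.$$
It equals $\rho_{I\otimes N}\otimes1_{N'}$, so it is a homotopy equivalence.

It is associative, because both composites out of $I\otimes N\otimes I\otimes N'\otimes I\otimes N''$ apply $\pi$ to the second and third copies of $I$.

It is unital, because $I\otimes R=I$, $\mu_{N,R}=\rho_{I\otimes N}$, and
$$\mu_{R,N}=\rho_I\otimes1_N\simeq\lambda_I\otimes1_N=\lambda_{I\otimes N}.$$
Here we used that $\lambda_I=\rho_I$ in any monoidal category.

So $I\otimes-:\mathcal B\to\mathcal H$ is monoidal, and hence so is
$$G=I\otimes B(-):\widetilde{\mathcal C}\longrightarrow\mathcal H.$$
Explicitly, $G(V,r)$ has even part $V[x,y]$, odd part a shifted copy of it, and
$$D_1=x-q^r(Ky+E).\tag{2}$$

### Step 3. $G(V_l,l+2m)\cong P_{m:l}$ for $0\le l\le d-1$

Let $r=l+2m$. Use the basis $e_j=(q^rE)^jv$ of $V_l$, where $0\le j\le l$, and put $a_j=x-\eta^{m+j}y$. As $e_j$ has weight $2j-l$, formula (2) reads
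$$D_1e_j=a_je_j-e_{j+1},\qquad e_{l+1}=0.$$
For $w=\sum_{j=0}^l a_{j+1}\cdots a_l\,e_j$, the sum $D_1w$ telescopes to $p_{m:l}\,e_0$.

Take the homogeneous basis $e_0,\dots,e_{l-1},w$ of the odd part, and the homogeneous basis $D_1e_0,\dots,D_1e_{l-1},e_0$ of the even part. In these bases
$$D_1=\operatorname{diag}(1,\dots,1,p_{m:l}),$$
and so $D_0=(x^d-y^d)D_1^{-1}$ is diagonal too. The first $l$ summands are contractible. The last is $P_{m:l}$, with the correct grading because $\deg e_0=-l$.

### Step 4. $G$ induces an equivalence

A negligible morphism $(U,r)\to(V,r)$ factors through some $V_{d-1}\otimes Z$. It preserves weights, so we may assume that the weights of $Z$ are congruent to $r-d+1$ modulo $2$. It then factors through $(V_{d-1},d-1)\otimes(Z,r-d+1)$. The monoidal functor $G$ sends this object to zero, since $G(V_{d-1},d-1)\cong P_{0:d-1}\cong0$. Hence $G$ descends to a tensor functor $\mathcal C\to\mathcal H$ with $[l,l+2m]\mapsto P_{m:l}$.

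Now let $l,l'\le d-2$. A closed map $P_{m:l}\to P_{m':l'}$ is a pair of polynomials $f_0,f_1$, of degrees $l'-l$ and $l-l'$, such that
$$f_0\,p_{m:l}=p_{m':l'}\,f_1.$$
If the map is nonzero then both polynomials are nonzero. So $l=l'$, both are constants, and then $f_0=f_1$ and $m=m'$. The identity of $P_{m:l}$ is not null-homotopic, because $D_0$ and $D_1$ lie in the ideal $(x,y)$.

Thus $\operatorname{Hom}_{\mathcal H}(P_{m:l},P_{m':l'})$ is $\mathbb C$ if $(m,l)=(m',l')$ and is zero otherwise. As $\mathcal C$ is semisimple, $\mathcal C\to\mathcal H$ is fully faithful with essential image $\mathcal P_d$. In particular $\mathcal P_d$ is closed under tensor products, and Theorem A is proved. ∎

## 4. The ADE orbifold equivalences

This section is independent of §§2–3 and has its own notation. The simple singularities and their Coxeter numbers $h$ are:

| type | $A_n$ | $D_n$ $(n\ge4)$ | $E_6$ | $E_7$ | $E_8$ |
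|---|---|---|---|---|---|
| potential | $x^{n+1}+y^2$ | $x^{n-1}+xy^2$ | $x^3+y^4$ | $x^3+xy^3$ | $x^3+y^5$ |
| $h$ | $n+1$ | $2n-2$ | $12$ | $18$ | $30$ |

For a graded matrix factorisation $(X,D)$ of $W(x,y)-V(u,v)$ of finite rank, put
$$\operatorname{ch}X=\operatorname{str}(\partial_uD\,\partial_vD\,\partial_xD\,\partial_yD).$$
Up to sign, the two *quantum dimensions* of $X$ are
$$\operatorname{Res}\left[\frac{\operatorname{ch}X\;dx\,dy}{\partial_xW,\ \partial_yW}\right],\qquad
\operatorname{Res}\left[\frac{\operatorname{ch}X\;du\,dv}{\partial_uV,\ \partial_vV}\right].\tag{3}$$
The potentials are *orbifold equivalent* if both are nonzero for some $X$. This is an equivalence relation, because quantum dimensions are multiplicative and are exchanged by duality [CM, Prop. 8.5].

**Theorem B** ([CRR]; [RC, Theorem 5.2.6]). *Two potentials in the table are orbifold equivalent if and only if they have the same $h$.*

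The proof in [CRR] exhibits $X$ case by case. For $E_8$ it solves an ansatz with 60 parameters and obtains a large matrix over a number field. The proof below is uniform and uses no computer. It proves existence only, so it does not recover the explicit computation of $X^\dagger\otimes X$ in [RC, Corollary 5.2.7].

The Hilbert series argument in Step 3 goes back to Hochster [Ho] and to Moore, Piepmeyer, Spiroff and Walker [MPSW]. For the general relation between $\operatorname{ch}$ and Hodge classes, see [BW, FK].

Besides classical facts about surfaces, we use two general results on an isolated weighted homogeneous singularity $f(x,y,u,v)$ of degree $h$. Write $O=\mathbb C[x,y,u,v]/(f)$.

**(a)** [Ei, Bu] The fourth syzygy of a finitely generated graded $O$-module $M$ is the cokernel of a finite-rank graded matrix factorisation $X_M$ of $f$. For $k\gg0$, the module $\operatorname{Tor}^O_k(M,N)$ has finite length, and $\operatorname{Tor}^O_{k+2}(M,N)$ is the same module with degrees raised by $h$. Moreover
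$$\theta(M,N):=\dim\operatorname{Tor}^O_{2k}(M,N)-\dim\operatorname{Tor}^O_{2k+1}(M,N)=\pm\chi(X_M^t,X_N),$$
with a universal sign. Here $X^t$ is the transposed factorisation and $\chi$ is the Euler characteristic of the $\mathbb Z_2$-graded Hom complex.

**(b)** [PV] One has $\chi(X,Y)=\langle\operatorname{ch}X,\operatorname{ch}Y\rangle$, where $\langle\ ,\ \rangle$ is the residue pairing on the Jacobi ring $\operatorname{Jac}(f)$.

### Proof of Theorem B

**Necessity.** Give both potentials degree $2$, and put $\gamma_W=2-\deg x-\deg y=1-2/h_W$. Then $\operatorname{ch}X$ has degree $\gamma_V+\gamma_W$. The residues (3) are therefore polynomials of degrees $\gamma_V-\gamma_W$ and $\gamma_W-\gamma_V$. If both are nonzero, then $h_V=h_W$.

**Sufficiency.** It is enough to treat $W$ of type $D_n$ or $E_n$ and $V=u^h+v^2$. Let $f=W-V$, graded so that $\deg f=h$. All variables have integer degree, with
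$$\deg u=1,\qquad \deg v=h/2,\qquad \deg x+\deg y=h/2+1.$$

**Step 1. Reduction to a dimension count.** We have
$$\operatorname{Jac}(f)=\operatorname{Jac}(W)\otimes\mathbb C[u]/(u^{h-1}).$$
The ring $\operatorname{Jac}(W)$ has dimension $n$, and its top degree is $h-2$, spanned by the Hessian of $W$. So $\operatorname{Jac}(f)_{h-2}$ has dimension $n$.

Every $\operatorname{ch}X$ has degree $2h-(h+2)=h-2$. On $\operatorname{Jac}(f)_{h-2}$ the residues (3) are two nonzero linear forms: up to nonzero factors, they are the coefficients of the Hessian and of $u^{h-2}$.

It therefore suffices to show that the classes $\operatorname{ch}X$ span a space of dimension at least $n$. For then some $X$ has nonzero first residue and some $X'$ has nonzero second residue, and one of $X$, $X'$, $X\oplus X'$ has both nonzero.

**Step 2. Curves on $S=\operatorname{Proj}O$.** This is a normal projective surface with quotient singularities, so it satisfies Poincaré duality over $\mathbb Q$.

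The degrees of the variables sum to $h+2$, so $H^2(S,\mathcal O_S)$ is dual to $O_{-2}=0$ [Do]. By the exponential sequence, $H^2(S,\mathbb Q)$ is spanned by classes of line bundles, and hence by very ample classes.

The open set $F=\{u\ne0\}$ is the Milnor fibre $\{W-v^2=1\}\subset\mathbb C^3$, which has Euler characteristic $n+1$ [Mi]. Its complement is the smooth connected curve $\operatorname{Proj}\mathbb C[x,y,v]/(W-v^2)$. This curve has genus $0$, because the degrees of $x,y,v$ sum to more than $h$ [Do]. So $S$ has Euler characteristic $n+3$, and its second Betti number $b$ is at least $n+1$.

Choose very ample line bundles $L_1,\dots,L_b$ whose classes form a basis of $H^2(S,\mathbb Q)$. Choose general curves $C_i,C_i'\in|L_i|$. They are reduced, each $C_i\cap C_j'$ is finite and lies in $F$, and the matrix $(C_i\cdot C_j')$ has rank $b$.

**Step 3. From intersection numbers to $\theta$.** Let $M_i$ and $N_j$ be the homogeneous coordinate rings of $C_i$ and $C'_j$, viewed as $O$-modules. Write $[M]$ for the Hilbert series of $M$ in the variable $t$. A graded free resolution of $M_i$ gives
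$$\sum_{k\ge0}(-1)^k\,[\operatorname{Tor}_k^O(M_i,N_j)]=\frac{[M_i]\,[N_j]}{[O]}.$$
Multiply by $1-t$ and let $t\to1$.

- *The term $k=0$.* The module $M_i\otimes_O N_j$ has finite length modulo $u$. So its dimension in each large degree is $\dim\big((M_i\otimes_O N_j)/(u-1)\big)=C_i\cdot C'_j$. This term tends to $C_i\cdot C'_j$.
- *The terms $k>0$.* These modules have finite length, because away from the origin the cones over $C_i$ and $C_j'$ are divisors without a common component in a smooth threefold. By the periodicity in (a), their total contribution tends to $\theta(M_i,N_j)/h$.
- *The right side.* It tends to $\alpha_i\beta_j/\varepsilon$, where $\alpha_i$, $\beta_j$ and $\varepsilon>0$ are the limits of $(1-t)^2[M_i]$, $(1-t)^2[N_j]$ and $(1-t)^3[O]$.

Hence
$$\frac{\theta(M_i,N_j)}{h}=\frac{\alpha_i\beta_j}{\varepsilon}-C_i\cdot C'_j .$$
The first matrix on the right has rank at most one. So $(\theta(M_i,N_j))$ has rank at least $b-1\ge n$.

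By (a) and (b), $\theta(M_i,N_j)=\pm\langle\operatorname{ch}X^t_{M_i},\operatorname{ch}X_{N_j}\rangle$. Therefore the classes $\operatorname{ch}X_{N_j}$ span a space of dimension at least $n$, as Step 1 requires. ∎
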